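\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}[1]{\mathbb{E}\left\{#1\right\}}
\newcommand{\Et}[1]{\mathbb{E}_t\left\{#1\right\}}
\newcommand{\pk}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\QED}{\hfill $\Box$}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{remarks}[theo]{Remarks}

\allowdisplaybreaks[1]

\begin{document}

\title[Intrinsic volumes of cross-polytopes]
{The regular cross-polytope maximises all intrinsic volumes: a Hadamard--\v{S}id\'ak inequality for $\ell_p$-balls}
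\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} We prove that, among centrally symmetric polytopes with at most $2n$ vertices in a Euclidean ball, the inscribed regular cross-polytope has the largest $k$th intrinsic volume for every $1\le k\le n$, and that it is the only maximiser when $k\ge2$. Classical inequalities give the bound for $k=1,2,n-1,n$. The result is a case of a comparison theorem valid for all $1\le p\le\infty$: if the lengths of the columns of a matrix $T$ are prescribed, then each intrinsic volume of the image of the $\ell_p$-ball under $T$ is largest when the columns are orthogonal. Moreover, it grows monotonically as the off-diagonal part of the Gram matrix is scaled to zero. It follows that independence maximises the expected volume of the symmetric convex hull of correlated isotropic Gaussian points in any dimension. We also deduce that the regular simplex is asymptotically optimal in the corresponding problem for simplices when $k=o(\log n)$.

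\section{Introduction}

Let $u_1,\ldots,u_n$ be non-zero vectors in $\R^d$, let $T$ be the matrix with these columns, and let $\Sigma=T^\top T$ be their Gram matrix. For $p\in[1,\infty]$, the image under $T$ of the unit ball $B_p^n$ of $\ell_p^n$ is
\[
TB_p^n=\Big\{\sum_{i=1}^n x_iu_i:\ \|x\|_p\le1\Big\}.
\]
It is a zonotope for $p=\infty$, an ellipsoid for $p=2$, and the polytope $\conv\{\pm u_1,\ldots,\pm u_n\}$ for $p=1$. We measure its size by the intrinsic volumes $V_1,\ldots,V_n$, which include, up to normalisation, the mean width, the surface area and the volume. The problem treated in this paper is to choose the directions of the $u_i$, their lengths being given, so that $V_k(TB_p^n)$ is as large as possible. We show that orthogonal directions are always best, that is,
\begin{equation}\label{eq:main}
V_k(TB_p^n)\le V_k\big(\diag(|u_1|,\ldots,|u_n|)B_p^n\big),\qquad 1\le k\le n,\quad 1\le p\le\infty .
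\end{equation}

The main case, $p=1$, belongs to an old family of questions which ask whether regular polytopes are the largest of their kind in a ball. For simplices this is classical for the volume, and it was proved by Tanner \cite{Tan} for the surface area. For the mean width it was a long-standing conjecture, see \cite[Section 9.10.2]{GK} and \cite{KLZ}, and was settled only recently by Mulgund \cite{Mul1,Mul2}. In the centrally symmetric version of the problem, one asks whether $B_1^n$ maximises $V_k$ among the polytopes $P=\conv\{\pm u_1,\ldots,\pm u_n\}$ with $|u_i|=1$. Four values of $k$ can be handled by classical means. For $k=n$ the assertion is Hadamard's determinant inequality. For $k=n-1$ it follows from the formula
\[
V_{n-1}(P)=\frac1{2(n-1)!}\sum_{\ve\in\{-1,1\}^n}\big(\ve^\top\adj(\Sigma)\,\ve\big)^{1/2}
\]
and the inequalities of Cauchy--Schwarz and Hadamard. For $k=1,2$ one has, with $X\sim N(0,\Sigma)$,
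\[
V_1(P)=\sqrt{2\pi}\ \E{\max_{i\le n}|X_i|},\qquad V_2(P)=\pi\Big(\E{\max_{i\le n}X_i^2}-1\Big),
\]
cf.\ \cite{Che}, so that the inequality of Khatri \cite{Kha} and \v{S}id\'ak \cite{Sid67} applies; the case $k=1$ is stated in this geometric form in \cite{GS}. To our knowledge the range $3\le k\le n-2$ has remained open. The usual symmetrisation argument is not available there, since Steiner symmetrisation decreases intrinsic volumes. When the $u_i$ are orthogonal much more is known: exact formulas are given in \cite{BH,HH,KZ} for $p=1$ and in \cite{KMP} for general $p$, and extremal problems for the lengths $|u_i|$ are studied in \cite{Amb,HH}.

A second reason to study \eqref{eq:main} comes from the comparison theory of Gaussian extremes. The Khatri--\v{S}id\'ak inequality implies that the random interval $\conv\{\pm X_1,\ldots,\pm X_n\}$ is longest on average when the $X_i$ are independent. For observations in $\R^k$ the extremes of a sample are described by its convex hull, and it is natural to ask whether the same holds for the volume of the symmetric convex hull. By a formula of Tsirelson \cite{Tsi}, this is exactly inequality \eqref{eq:main} for $p=1$.

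Our results answer both questions, and can be summarised as follows:
\begin{itemize}
\item Theorem \ref{Thm:1} shows that $V_k(TB_p^n)$ increases along the segment which joins $\Sigma$ to its diagonal part. This gives \eqref{eq:main}, together with the equality cases for $k\ge2$.
\item Theorem \ref{Thm:2} solves the centrally symmetric extremal problem for all $k$ and $n$. Its probabilistic form is Corollary \ref{Cor:G}.
\item We do not solve the problem for simplices. Corollary \ref{Cor:S} shows that the regular simplex is optimal up to an explicit error, which is negligible when $k=o(\log n)$. For $k=1$ an asymptotic result of this kind was obtained in \cite{KLZ}.
\end{itemize}

The plan of scaling down the correlations and appealing to Anderson's inequality \cite{And} goes back to the proofs of \v{S}id\'ak \cite{Sid68} and Jogdeo \cite{Jog} for rectangles. For $k\ge2$ an additional effect has to be controlled, namely the change in shape of the $k$-dimensional faces. We write the derivative of $V_k$ as a Gaussian expectation of a sum over sets of $k+1$ coordinates. The main step is an identity (Lemma \ref{Lem:alg}) which splits each summand in two. One part is a sum of Cauchy--Schwarz deficits. The other has no fixed sign, but after regrouping by sets of $k$ coordinates it becomes precisely the quantity which Anderson's inequality controls.

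\medskip

Section 2 collects the facts about intrinsic volumes that we need, including a formula for their variation. Section 3 states the main results and Section 4 proves them. The variation formula is derived in the Appendix.

\section{Preliminaries}

\subsection{Intrinsic volumes and Gaussian vectors}

We write $|\cdot|$ for the Euclidean norm, $e_1,e_2,\ldots$ for the standard basis, $\kappa_m$ for the volume of $B_2^m$, and $\varphi,\Phi$ for the standard Normal density and distribution function. The intrinsic volumes of a compact convex set $K\subset\R^d$ are defined by the Steiner formula
\begin{equation}\label{eq:Steiner}
\vol_d(K+rB_2^d)=\sum_{k=0}^d\kappa_{d-k}V_k(K)\,r^{d-k},\qquad r\ge0,
\end{equation}
with $V_k(K)=0$ for $k>d$. The functional $V_k$ is invariant under isometries, independent of the ambient dimension, homogeneous of degree $k$, continuous in the Hausdorff metric and monotone under inclusion. For $1\le k\le d$ it is strictly monotone on sets with interior points. By Kubota's formula, $V_k(K)$ is a positive constant, depending on $d$ and $k$, times the mean volume of the $k$-dimensional projections of $K$. For all this we refer to \cite{Sch}. Tsirelson's formula (\cite{Tsi}, see also \cite[Theorem 2.2]{KZ}) states that
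\begin{equation}\label{eq:Tsi}
\E{\vol_k(\mathbf GK)}=k!\,\kappa_k\,(2\pi)^{-k/2}\,V_k(K),
\end{equation}
where $\mathbf G$ is a $k\times d$ matrix with independent standard Normal entries.

For a positive semidefinite $n\times n$ matrix $\Sigma$ put
\[
v_{k,p}(\Sigma)=V_k(\Sigma^{1/2}B_p^n).
\]
This is a continuous function of $(\Sigma,1/p)$. If $\Sigma=T^\top T$, then $\Sigma^{1/2}x\mapsto Tx$ is a linear isometry between the ranges of the two matrices, and hence $V_k(TB_p^n)=v_{k,p}(\Sigma)$. Two cases are explicit:
\begin{equation}\label{eq:explicit}
v_{n,p}(\Sigma)=\vol_n(B_p^n)\sqrt{\det\Sigma},\qquad v_{k,\infty}(\Sigma)=2^k\sum_{|F|=k}\sqrt{\det\Sigma_F}.
\end{equation}
The second is the standard formula for zonotopes. Here and below $F$ and $G$ are subsets of $\{1,\ldots,n\}$, and $\Sigma_F$ and $x_F$ denote the corresponding principal submatrix and subvector.

The only probabilistic inequality used in the proof of \eqref{eq:main} is the following result of Anderson \cite{And}.

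\begin{prop}\label{Prop:And}
Let $W$ be a centered Gaussian vector in $\R^m$, let $C=-C\subset\R^m$ be convex, and let $b\in\R^m$. Then $r\mapsto\pk{W+rb\in C}$ is non-increasing on $[0,\infty)$.
\end{prop}

\subsection{Variation along a segment of Gram matrices}

For a square matrix $A$, let $\sigma_k(A)$ be the sum of its principal $k\times k$ minors, with $\sigma_0=1$. It is the $k$th elementary symmetric function of the eigenvalues, so $\sigma_k(AB)=\sigma_k(BA)$.

Let $1<p<\infty$ and $q=p/(p-1)$. The support function of $B_p^n$ is $\|x\|_q$. At a point $x$ with non-zero coordinates its gradient is $\|x\|_q^{1-q}Dx$, where $D=\diag(|x_1|^{q-2},\ldots,|x_n|^{q-2})$, and its Hessian is
\begin{equation}\label{eq:H}
H(x)=(q-1)\|x\|_q^{1-q}\big(D-\|x\|_q^{-q}Dxx^\top D\big).
\end{equation}
All integrands below will be bounded by constant multiples of
\begin{equation}\label{eq:maj}
\Lambda(x)=|x|^{-k}\prod_{i=1}^n\Big(1+\big(|x_i|/|x|\big)^{q-2}\Big).
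\end{equation}
Since $q-2>-1$, the product is integrable over the unit sphere. Hence, for $k\le n-1$, the function $\Lambda(x)e^{-c|x|^2}$ is integrable over $\R^n$ for every $c>0$.

The next proposition is a Gaussian form of the classical first variation of intrinsic volumes under linear maps, as used for example in \cite{GM}. Its proof is in the Appendix.

\begin{prop}\label{Prop:var}
Let $1<p<\infty$ and $1\le k\le n-1$. Let $\Sigma_t=\Sigma+t\Gamma$, where $\Sigma,\Gamma$ are symmetric, and suppose that $\Sigma_t$ is positive definite for $t\in[a,b]$. Then
\begin{equation}\label{eq:var}
v_{k,p}(\Sigma_b)-v_{k,p}(\Sigma_a)=\frac{(2\pi)^{k/2}}2\int_a^b\Et{\frac{d}{ds}\,\sigma_k\big((\Sigma_t+s\Gamma)H(X)\big)\Big|_{s=0}}dt,
\end{equation}
where $\mathbb E_t$ indicates that $X\sim N(0,\Sigma_t)$.
\end{prop}

\section{Main results}

We begin with the comparison theorem for $\ell_p$-balls, then specialise to polytopes, and end with two applications. For a square matrix $S$, we denote by $\diag S$ the diagonal matrix with the same diagonal as $S$.

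\begin{theo}\label{Thm:1}
Let $1\le p\le\infty$ and $1\le k\le n$. Let $\Sigma$ be a positive semidefinite $n\times n$ matrix with positive diagonal entries, and put $\Sigma_t=(1-t)\Sigma+t\diag\Sigma$.
\begin{itemize}
\item[(i).] The function $t\mapsto v_{k,p}(\Sigma_t)$ is non-decreasing on $[0,1]$. In particular, \eqref{eq:main} holds.
\item[(ii).] If $k\ge2$ and $\Sigma$ is not diagonal, then this function is strictly increasing. In particular, for $k\ge2$ equality holds in \eqref{eq:main} if and only if $u_1,\ldots,u_n$ are pairwise orthogonal.
\end{itemize}
\end{theo}

The case $p=1$ yields the solution of the extremal problem described in the Introduction.

\begin{theo}\label{Thm:2}
Let $P$ be a centrally symmetric polytope with at most $2n$ vertices, contained in a Euclidean unit ball of any dimension. Then
\[
V_k(P)\le V_k(B_1^n),\qquad 1\le k\le n.
\]
For each $2\le k\le n$, equality holds if and only if $P$ is congruent to $B_1^n$.
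\end{theo}

\begin{remarks}
(a). The maximum is explicit. By \cite{BH}, see also \cite{KZ}, for $k\le n-1$
\begin{equation}\label{eq:VC}
V_k(B_1^n)=\frac{(2\pi)^{k/2}}{k!}\,(k+1)\binom n{k+1}\int_0^\infty(2\varphi(s))^{k+1}(2\Phi(s)-1)^{n-k-1}\,ds.
\end{equation}

(b). By Theorem \ref{Thm:1} (ii), for $k\ge2$ the diagonal matrix is the only local maximiser of $v_{k,p}$ among Gram matrices with a given positive diagonal. The condition $k\ge2$ cannot simply be dropped, because $v_{1,\infty}(\Sigma)$ depends only on the diagonal of $\Sigma$.

(c). The symmetries of $B_p^n$ alone do not explain \eqref{eq:main}. The cuboctahedron $K\subset\R^3$ has the same symmetries as $B_1^3$, and its support function is $\sum_i|x_i|-\min_i|x_i|$. An example of van Handel, reported in \cite{LT}, gives a centered Gaussian vector in $\R^3$ for which $\E{\min_i|X_i|}$ is smaller than it is under independence with the same variances. For its covariance matrix $\Sigma$, formula \eqref{eq:Tsi} gives $V_1(\Sigma^{1/2}K)>V_1((\diag\Sigma)^{1/2}K)$.

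(d). By \eqref{eq:Steiner}, when $d\ge n$ orthogonal columns also maximise the volume of every Euclidean neighbourhood of $TB_p^n$. Likewise they maximise $\log\sum_k(2\pi)^{-k/2}V_k(TB_p^n)$. By \cite{Mou}, this quantity is the minimax regret under logarithmic loss of the Gaussian linear model with design $T$, unit noise variance and coefficients in $B_p^n$. Thus orthogonal designs are exactly the least favourable ones with given column lengths.
\end{remarks}

Our first application carries the Khatri--\v{S}id\'ak bound for the expected maximum over to samples of vectors.

\begin{cor}\label{Cor:G}
Let $Y_1,\ldots,Y_n$ be jointly Gaussian centered vectors in $\R^d$ with $\E{Y_iY_j^\top}=\Sigma_{ij}I_d$ and $\Sigma_{ii}>0$. Let $Y_1^*,\ldots,Y_n^*$ be independent, with $Y_i^*$ distributed as $Y_i$. Then, for $1\le k\le\min(d,n)$,
\[
\E{V_k\big(\conv\{\pm Y_1,\ldots,\pm Y_n\}\big)}\le\E{V_k\big(\conv\{\pm Y_1^*,\ldots,\pm Y_n^*\}\big)}.
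\]
If $k\ge2$, the inequality is strict unless $Y_1,\ldots,Y_n$ are independent.
\end{cor}

The second application concerns simplices. Let $S_n$ be a regular simplex with $n$ vertices and circumradius $1$, and put $\rho_k(K)=(k!\,V_k(K))^{2/k}/(2\pi)$.

\begin{cor}\label{Cor:S}
Let $2\le k\le n-1$, and let $S$ range over the convex hulls of $n$ points in a Euclidean unit ball. Then
\begin{equation}\label{eq:simplex}
\rho_k(S)\le\rho_k(S_n)+\log4 .
\end{equation}
Moreover, as $n\to\infty$, the ratio $r_{k,n}=\sup_SV_k(S)/V_k(S_n)$ satisfies $r_{k,n}^{1/k}\to1$ if $k=o(n)$, and $r_{k,n}\to1$ if $k=o(\log n)$.
\end{cor}

\section{Further results and proofs}

We first prove three lemmas about the integrand in \eqref{eq:var}. In them $1<q<\infty$ and $1\le k\le n-1$. For a symmetric $m\times m$ matrix $S$ and $y\in\R^m$, put
\[
Q(S,y)=y^\top\adj(S)\,y=\frac d{dr}\det(S+ryy^\top).
\]
For $|G|=k+1$ and $x\in\R^n$ with non-zero coordinates, put
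\begin{equation}\label{eq:w}
w_G(x)=\|x\|_q^{-k(q-1)-q}\prod_{i\in G}|x_i|^{q-2}=\|x\|_q^{-k-2}\prod_{i\in G}\Big(\frac{|x_i|}{\|x\|_q}\Big)^{q-2}.
\end{equation}

\begin{lem}\label{Lem:exp}
For every symmetric $n\times n$ matrix $S$ and every $x$ with non-zero coordinates,
\[
\sigma_k(SH(x))=(q-1)^k\sum_{|G|=k+1}w_G(x)\,Q(S_G,x_G).
\]
\end{lem}

{\bf Proof of Lemma \ref{Lem:exp}:} Let $\widetilde S=D^{1/2}SD^{1/2}$ and $z=\|x\|_q^{-q/2}D^{1/2}x$. Then $|z|=1$, and \eqref{eq:H} gives
\[
\sigma_k(SH(x))=(q-1)^k\|x\|_q^{-k(q-1)}\,\sigma_k\big(\widetilde S(I-zz^\top)\big).
\]
Next,
\[
\sigma_k\big(\widetilde S(I-zz^\top)\big)=\frac d{dr}\sigma_{k+1}(\widetilde S+rzz^\top),
\]
because in an orthonormal basis starting with $z$ both sides equal the sum of those principal $k\times k$ minors of $\widetilde S$ which avoid the first index. In the standard basis,
\[
\sigma_{k+1}(\widetilde S+rzz^\top)=\sum_{|G|=k+1}\det(D_G)\,\det\big(S_G+r\|x\|_q^{-q}x_Gx_G^\top\big).
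\]
Differentiation in $r$ gives the claim. \QED

\medskip

The following identity is the key step. We write $S_{(j)}$ and $y_{(j)}$ for $S$ and $y$ with the index $j$ deleted, and $S_{j,(j)}$ for the $j$th row of $S$ without its diagonal entry.

\begin{lem}\label{Lem:alg}
Let $m\ge2$, let $S$ be a positive definite $m\times m$ matrix, and let $y\in\R^m$ have non-zero coordinates. Put $\Gamma=\diag S-S$ and $\hat y_j=S_{j,(j)}S_{(j)}^{-1}y_{(j)}$. Then
\begin{equation}\label{eq:alg}
\frac d{ds}Q(S+s\Gamma,y)\Big|_{s=0}=\sum_{j=1}^m\det(S_{(j)})\,y_j\hat y_j+R(S,y),
\end{equation}
where $R$ is continuous and $R(S,y)\ge0$. If $R(S,y)=0$, then for each $j$ the ratio $S_{lj}/y_l$ takes the same value for all $l\ne j$.
\end{lem}

{\bf Proof of Lemma \ref{Lem:alg}:} Put
\[
J=S^{-1},\qquad\alpha=Jy,\qquad\theta=y^\top Jy,\qquad a_j=\alpha_jy_j/\theta,\qquad L=J-\alpha\alpha^\top/\theta .
\]
Then $\sum_ja_j=1$, $\tr(LS)=m-1$ and $Q(S,y)=\theta\det S$. Therefore
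\begin{equation}\label{eq:logQ}
\frac d{ds}\log Q(S+s\Gamma,y)\Big|_{s=0}=\tr(J\Gamma)-\frac{\alpha^\top\Gamma\alpha}\theta=\tr(L\Gamma)=\sum_{j=1}^mL_{jj}S_{jj}-(m-1).
\end{equation}
Let $\Pi=I-S^{-1/2}yy^\top S^{-1/2}/\theta$, which is the orthogonal projection onto $(S^{-1/2}y)^\perp$, and define
\[
\xi_j=\Pi S^{-1/2}e_j,\qquad\eta_j=\Pi S^{1/2}e_j.
\]
Then $|\xi_j|^2=L_{jj}$, $|\eta_j|^2=S_{jj}-y_j^2/\theta$ and $\ip{\xi_j}{\eta_j}=1-a_j$. By the Cauchy--Schwarz inequality,
\[
\delta_j:=L_{jj}\big(S_{jj}-y_j^2/\theta\big)-(1-a_j)^2\ge0 .
\]
Since $L_{jj}y_j^2/\theta=J_{jj}y_j^2/\theta-a_j^2$, the definition of $\delta_j$ can be written as
\[
L_{jj}S_{jj}=\delta_j+1-2a_j+J_{jj}y_j^2/\theta .
\]
Summing over $j$ and using $\sum_ja_j=1$, we see that \eqref{eq:logQ} equals
\[
\sum_j\delta_j+\frac1\theta\sum_jJ_{jj}y_j^2-1=\sum_j\delta_j+\frac1\theta\sum_jy_j(J_{jj}y_j-\alpha_j).
\]
Block inversion gives $\alpha_j=J_{jj}(y_j-\hat y_j)$ and $J_{jj}\det S=\det S_{(j)}$. Multiplying by $Q(S,y)=\theta\det S$, we obtain \eqref{eq:alg} with $R(S,y)=Q(S,y)\sum_j\delta_j$.

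Suppose now that $R(S,y)=0$, so that every $\delta_j$ vanishes. As $y$ is not a multiple of $e_j$, we have $\xi_j\ne0$. Hence $\eta_j=\lambda\xi_j$ for some $\lambda$, that is, $S^{1/2}e_j-\lambda S^{-1/2}e_j=\mu S^{-1/2}y$ for some $\mu$. Thus $Se_j=\lambda e_j+\mu y$, and $S_{lj}=\mu y_l$ for all $l\ne j$. \QED

\medskip

The sum in \eqref{eq:alg} may be negative. The next lemma shows that its terms are harmless once they are grouped according to the set of coordinates on which the regression is performed.

\begin{lem}\label{Lem:And}
Let $X$ be a non-degenerate centered Gaussian vector in $\R^n$, and let $|F|=k$. Then
\[
\E{\sum_{j\notin F}w_{F\cup\{j\}}(X)\,X_j\,\E{X_j\mid X_F}}\ge0 .
\]
\end{lem}

{\bf Proof of Lemma \ref{Lem:And}:} The conditional expectations are linear in $X_F$. By \eqref{eq:w}, each summand is therefore bounded in absolute value by a multiple of $\Lambda(X)$, and is integrable. Condition on $X_F=x_F$, where $x_F$ has non-zero coordinates. Then $X_{F^c}$ is distributed as $b+W$, where $b_j=\E{X_j\mid X_F=x_F}$ and $W$ is a centered Gaussian vector. Consider
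\[
\Psi(z)=\big(\|x_F\|_q^q+\|z\|_q^q\big)^{-k(q-1)/q},\qquad z\in\R^{F^c}.
\]
This function is positive, bounded and continuously differentiable, with bounded gradient. Each set $\{\Psi>c\}$, $c>0$, is empty or a centered $\ell_q$-ball. Integrating Proposition \ref{Prop:And} over $c$ shows that $r\mapsto\E{\Psi(rb+W)}$ is non-increasing on $[0,\infty)$. Differentiating at $r=1$, we get
\begin{equation}\label{eq:AndD}
\sum_{j\notin F}b_j\,\E{\partial_j\Psi(b+W)}\le0 .
\end{equation}
For $x=(x_F,z)$ with non-zero coordinates and $j\notin F$, we have
\[
\partial_j\Psi(z)=-k(q-1)\|x\|_q^{-k(q-1)-q}|x_j|^{q-2}x_j=-k(q-1)\Big(\prod_{i\in F}|x_i|^{2-q}\Big)w_{F\cup\{j\}}(x)\,x_j .
\]
The product over $F$ is a positive constant under our conditioning. Hence \eqref{eq:AndD} says that the sum in the lemma has non-negative conditional expectation given $X_F$. \QED

\subsection{Proof of Theorem \ref{Thm:1}}
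The matrix $\Sigma_t$ is positive definite for $t\in(0,1]$. By continuity, it suffices to compare $v_{k,p}(\Sigma_a)$ and $v_{k,p}(\Sigma_b)$ for fixed $0<a<b<1$. We have $\Sigma_t=\Sigma+t\Gamma$, where
\begin{equation}\label{eq:Gamma}
\Gamma=\diag\Sigma-\Sigma=\frac{\diag\Sigma_t-\Sigma_t}{1-t}.
\end{equation}

The cases $k=n$ and $p=\infty$ are elementary. For $S=(\Sigma_t)_F$, \eqref{eq:Gamma} gives
\[
\frac d{dt}\log\det(\Sigma_t)_F=\frac1{1-t}\sum_{j\in F}\big((S^{-1})_{jj}S_{jj}-1\big).
\]
Each summand is non-negative by the Cauchy--Schwarz inequality, and they all vanish only if $S$ is diagonal. If $\Sigma$ is not diagonal and $k\ge2$, then some $\Sigma_F$ with $|F|=k$ is not diagonal. So both (i) and (ii) follow from \eqref{eq:explicit}. From now on we assume that $k\le n-1$ and $p<\infty$.

\subsubsection{Proof for (i)}
Let $1<p<\infty$ and $t\in[a,b]$. By Lemma \ref{Lem:exp}, \eqref{eq:Gamma}, and Lemma \ref{Lem:alg} applied to $S=(\Sigma_t)_G$ and $y=X_G$,
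\begin{align*}
\frac{1-t}{(q-1)^k}\,\frac d{ds}\sigma_k\big((\Sigma_t+s\Gamma)H(X)\big)\Big|_{s=0}
&=\sum_{|G|=k+1}w_G(X)\sum_{j\in G}\det\big((\Sigma_t)_{G\setminus\{j\}}\big)\,X_j\,\Et{X_j\mid X_{G\setminus\{j\}}}\\
&\quad+\sum_{|G|=k+1}w_G(X)\,R\big((\Sigma_t)_G,X_G\big).
\end{align*}
With $F=G\setminus\{j\}$, the first sum on the right-hand side becomes
\[
\sum_{|F|=k}\det\big((\Sigma_t)_F\big)\sum_{j\notin F}w_{F\cup\{j\}}(X)\,X_j\,\Et{X_j\mid X_F},
\]
and its expectation is non-negative by Lemma \ref{Lem:And}. Since $R\ge0$ and $1-t\le1$, Proposition \ref{Prop:var} now yields
\begin{equation}\label{eq:lower}
v_{k,p}(\Sigma_b)-v_{k,p}(\Sigma_a)\ge\frac{(2\pi)^{k/2}}2\,(q-1)^k\int_a^b\sum_{|G|=k+1}\Et{w_G(X)\,R\big((\Sigma_t)_G,X_G\big)}\,dt\ \ge0 .
\end{equation}
This proves (i) for $1<p<\infty$. The case $p=1$ follows by letting $p\downarrow1$.

\subsubsection{Proof for (ii)}
After relabelling the coordinates we may assume that $\Sigma_{21}\ne0$. Let $G=\{1,\ldots,k+1\}$; as $k\ge2$, this set contains $1,2,3$. Choose $\ve\in\{-1,1\}^{k+1}$ with $\Sigma_{21}/\ve_2\ne\Sigma_{31}/\ve_3$. The off-diagonal entries of $\Sigma_t$ are those of $\Sigma$ multiplied by $1-t$, so the last assertion of Lemma \ref{Lem:alg} gives
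\begin{equation}\label{eq:Rpos}
R\big((\Sigma_t)_G,s\ve\big)>0,\qquad t\in[a,b],\quad s\in[1,2].
\end{equation}
As $R$ is continuous, the integral in \eqref{eq:lower} is positive. This proves (ii) for $1<p<\infty$.

For $p=1$ we show that the lower bound in \eqref{eq:lower} stays away from zero as $q\to\infty$. For $q\ge2$, let $\Omega_q$ be the set of $x\in\R^n$ such that, with $s=\ve_1x_1$,
\[
1\le s\le2,\qquad(1-1/q)s\le\ve_ix_i\le s\quad(2\le i\le k+1),\qquad|x_l|\le1\quad(l>k+1).
\]
This set lies in $[-2,2]^n$ and has volume at least $q^{-k}$. By \eqref{eq:Rpos} and compactness, there is $c_1>0$ such that $R((\Sigma_t)_G,x_G)\ge c_1$ for all $t\in[a,b]$, all $x\in\Omega_q$ and all large $q$. On $\Omega_q$ we have $\|x\|_q\le n^{1/q}s\le2n$, and for $i\in G$
\[
\Big(\frac{|x_i|}{\|x\|_q}\Big)^{q-2}\ge\Big(\frac{|x_i|}{\|x\|_q}\Big)^{q}\ge\frac{(1-1/q)^q}n\ge\frac1{4n}.
\]
Thus, by \eqref{eq:w}, $w_G\ge c_2:=(2n)^{-k-2}(4n)^{-k-1}$ on $\Omega_q$. Finally, the densities of $N(0,\Sigma_t)$, $t\in[a,b]$, are bounded below on $[-2,2]^n$ by some $c_3>0$. Keeping only this $G$ and the event $\{X\in\Omega_q\}$ in \eqref{eq:lower}, we obtain for all large $q$
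\[
v_{k,p}(\Sigma_b)-v_{k,p}(\Sigma_a)\ge\frac{(2\pi)^{k/2}}2\,(b-a)\,c_1c_2c_3\,(1-1/q)^k .
\]
Letting $q\to\infty$ gives $v_{k,1}(\Sigma_b)>v_{k,1}(\Sigma_a)$. \QED

\subsection{Proof of Theorem \ref{Thm:2}}
We may assume that the ball is centered at the origin and that $P$ is not a point. Repeating vertices if necessary, write $P=c+\conv\{\pm u_1,\ldots,\pm u_n\}$ with all $u_i\ne0$. From $|c\pm u_i|\le1$ we get $|u_i|\le1$. By Theorem \ref{Thm:1} (i) and monotonicity under inclusion,
\[
V_k(P)\le V_k\big(\diag(|u_1|,\ldots,|u_n|)B_1^n\big)\le V_k(B_1^n).
\]
Suppose that $k\ge2$ and that both inequalities are equalities. Then the $u_i$ are pairwise orthogonal by Theorem \ref{Thm:1} (ii), and they are unit vectors by the strict monotonicity of $V_k$. So $P$ is congruent to $B_1^n$. The converse is clear. \QED

\subsection{Proof of Corollary \ref{Cor:G}}
The matrix with columns $Y_1,\ldots,Y_n$ is distributed as $\mathbf G\Sigma^{1/2}$, where $\mathbf G$ is a $d\times n$ matrix with independent standard Normal entries. Composing $\mathbf G$ with the projection onto a fixed $k$-dimensional subspace gives, in an orthonormal basis of that subspace, a $k\times n$ matrix of the same kind. Kubota's formula and \eqref{eq:Tsi} therefore give
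\[
\E{V_k\big(\conv\{\pm Y_1,\ldots,\pm Y_n\}\big)}=c_{d,k}\,v_{k,1}(\Sigma),
\]
with $c_{d,k}>0$ depending only on $d$ and $k$. The same identity holds for the $Y_i^*$ with $\diag\Sigma$ in place of $\Sigma$, and Theorem \ref{Thm:1} applies. \QED

\subsection{Proof of Corollary \ref{Cor:S}}
Let $\Delta_n=\conv\{e_1,\ldots,e_n\}$. This is a regular simplex of circumradius less than $1$, so $\rho_k(\Delta_n)\le\rho_k(S_n)$. The counterpart of \eqref{eq:VC} for the simplex is (see \cite[Theorem 3.1]{KZ})
\begin{equation}\label{eq:VS}
V_k(\Delta_n)=\frac{(2\pi)^{k/2}}{k!}\,(k+1)\binom n{k+1}\int_{-\infty}^\infty\varphi(s)^{k+1}\Phi(s)^{n-k-1}\,ds .
\end{equation}
For $u=1-\Phi(s)$ put $\ell(u)=\varphi(s)/u$. Let $U$ have the Beta density $(k+1)\binom n{k+1}u^k(1-u)^{n-k-1}$ on $(0,1)$. Substituting $u=1-\Phi(s)$ in \eqref{eq:VS} and $u=2(1-\Phi(s))$ in \eqref{eq:VC}, we find
\[
\rho_k(\Delta_n)=\big(\E{\ell(U)^k}\big)^{2/k},\qquad\rho_k(B_1^n)=\big(\E{\ell(U/2)^k}\big)^{2/k}.
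\]
Differentiation gives $-u\,(\ell^2)'(u)=2\ell(u)(\ell(u)-s)$. A standard Normal variable conditioned to exceed $s$ has mean $\ell(u)>s$ and variance $1-\ell(u)(\ell(u)-s)$. Hence $0<-u\,(\ell^2)'(u)\le2$. It follows that $\ell$ is decreasing and that $\ell(u/2)^2\le\ell(u)^2+\log4$. Minkowski's inequality in $L^{k/2}$ now gives
\[
\rho_k(B_1^n)\le\rho_k(\Delta_n)+\log4 .
\]
Taking the centre of the ball as the origin and applying Theorem \ref{Thm:2} to $\conv(S\cup-S)\supset S$, we have $\rho_k(S)\le\rho_k(B_1^n)$. This proves \eqref{eq:simplex}.

Now let $k=o(n)$ and $u_n=2\,\E U=2(k+1)/(n+1)$. Markov's inequality gives $\pk{U\le u_n}\ge1/2$, and $\ell(u)^2\sim2\log(1/u)$ as $u\to0$. Therefore
\[
\rho_k(S_n)\ge2^{-2/k}\ell(u_n)^2\ge(1+o(1))\log(n/k).
\]
The remaining assertions follow, since \eqref{eq:simplex} implies $1\le r_{k,n}\le\big(1+\log4/\rho_k(S_n)\big)^{k/2}$. \QED

\section*{Appendix}

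Here we prove the variation formula of Section 2.2, first for smooth bodies and then for $B_p^n$ by approximation.

\medskip

{\bf Proof of Proposition \ref{Prop:var}:} Call a convex body $K\subset\R^n$ smooth if its support function $f$ is $C^\infty$ away from the origin and $\nabla^2f$ has rank $n-1$ there. On the unit sphere, the non-zero eigenvalues of $\nabla^2f$ are the principal radii of curvature of $K$, and (see \cite[Sections 2.5, 4.2 and 5.3]{Sch})
\[
\int_{S^{n-1}}\sigma_k(\nabla^2f(u))\,du=(n-k)\kappa_{n-k}V_k(K),\qquad1\le k\le n-1.
\]
The function $\sigma_k(\nabla^2f)$ is homogeneous of degree $-k$, and $(n-k)\kappa_{n-k}\int_0^\infty r^{n-k-1}e^{-r^2/2}dr=(2\pi)^{(n-k)/2}$. Hence, for a standard Gaussian vector $Z$ in $\R^n$,
\begin{equation}\label{eq:rep}
V_k(K)=(2\pi)^{k/2}\,\E{\sigma_k(\nabla^2f(Z))}.
\end{equation}

{\it Step 1: smooth bodies.} Let $B$ be a smooth body with support function $h$. We prove \eqref{eq:var} with $B$ and $\nabla^2h$ in place of $B_p^n$ and $H$. Fix $t\in[a,b]$ and put
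\[
K=\Sigma_t^{1/2}B,\qquad f(z)=h(\Sigma_t^{1/2}z),\qquad A=\nabla^2f,\qquad M=\tfrac12\Sigma_t^{-1/2}\Gamma\Sigma_t^{-1/2}.
\]
For small $s$, the matrix $(I+2sM)^{1/2}\Sigma_t^{1/2}$ has Gram matrix $\Sigma_{t+s}$. So $\Sigma_{t+s}^{1/2}B$ is congruent to the smooth body $(I+2sM)^{1/2}K$. The latter has support function $f((I+2sM)^{1/2}z)$, whose derivative at $s=0$ is $\psi(z)=\ip{Mz}{\nabla f(z)}$.

Introduce the symmetric matrix
\[
N=\sum_{j=0}^{k-1}(-1)^j\sigma_{k-1-j}(A)\,A^j .
\]
It satisfies $\frac d{ds}\sigma_k(A+sC)|_{s=0}=\tr(NC)$ for every matrix $C$. Because $A$ is a Hessian, $\sum_i\partial_iN_{ij}=0$ for every $j$; see \cite{Rei}. Because $f$ is homogeneous of degree one, $A(z)z=0$, and hence $N(z)z=\sigma_{k-1}(A(z))\,z$.

Let $Y$ be a vector field which is smooth away from the origin and homogeneous of degree zero, and let $Y'$ be its Jacobian matrix. Then $NY$ is homogeneous of degree $1-k$, so its flux through the sphere of radius $r$ is $O(r^{n-k})$ and vanishes as $r\to0$. Gaussian integration by parts therefore gives, with all functions evaluated at $Z$,
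\begin{equation}\label{eq:ibp}
\E{\tr(NY')}=\E{\dv(NY)}=\E{\ip Z{NY}}=\E{\sigma_{k-1}(A)\ip ZY}.
\end{equation}
Apply this to $Y=\nabla\psi$ and to $Y=M\nabla f$. In both cases $\ip z{Y(z)}=\psi(z)$, in the first by Euler's relation. Thus $\E{\tr(N\nabla^2\psi)}=\E{\tr(NMA)}$.

Up to a constant, the expectation in \eqref{eq:rep} is the integral of a smooth function over the sphere, so we may differentiate under it. We obtain
\[
(2\pi)^{-k/2}\frac d{dt}V_k(\Sigma_t^{1/2}B)=\E{\tr(N\nabla^2\psi)}=\E{\tr(NMA)}=\frac12\,\E{\frac d{ds}\sigma_k\big((I+2sM)A\big)\Big|_{s=0}}.
\]
With $X=\Sigma_t^{1/2}Z$ we have $A=\Sigma_t^{1/2}\nabla^2h(X)\Sigma_t^{1/2}$, and so
\[
\sigma_k\big((I+2sM)A\big)=\sigma_k\big((\Sigma_t+s\Gamma)\nabla^2h(X)\big).
\]
Integration over $t\in[a,b]$ completes Step 1.

\smallskip

{\it Step 2: approximation.} For $\ve\in(0,1]$ let $C_i=e_ie_i^\top+\ve I$ and $r_i(x)=(x^\top C_ix)^{1/2}$, and define
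\[
g_\ve=\sum_{i=1}^nr_i^q,\qquad h_\ve(x)=g_\ve(x)^{1/q}+\ve|x|.
\]
Then $h_\ve$ is the support function of a smooth body $B_\ve$. As $\ve\to0$, we have $B_\ve\to B_p^n$ in the Hausdorff metric, and $\nabla^2h_\ve(x)\to H(x)$ at every $x$ with non-zero coordinates. It remains to dominate the integrands. Below, $\preceq$ is the positive semidefinite order and $c$ denotes constants independent of $\ve$.

Let $|x|=1$. Since $C_ixx^\top C_i\preceq r_i^2C_i$,
\[
\nabla^2(r_i^q)=qr_i^{q-2}C_i+q(q-2)r_i^{q-4}C_ixx^\top C_i\preceq q\max(1,q-1)\,r_i^{q-2}\big(e_ie_i^\top+\ve I\big).
\]
If $q\ge2$, then $r_i^{q-2}$ is bounded. If $q<2$, then $r_i^{q-2}\le|x_i|^{q-2}$ and $\ve r_i^{q-2}\le\ve^{q/2}\le1$. Furthermore, $\nabla^2(g_\ve^{1/q})\preceq q^{-1}g_\ve^{1/q-1}\nabla^2g_\ve$, and $g_\ve(x)\ge\|x\|_q^q$ is bounded away from zero on the sphere. Consequently,
\[
0\preceq\nabla^2h_\ve(x)\preceq c\,(I+D),\qquad|x|=1,
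\]
with $D$ as in \eqref{eq:H}. The entry $(i,j)$ of $\nabla^2h_\ve(x)$ is thus at most $c\,(1+D_{ii})^{1/2}(1+D_{jj})^{1/2}$ in absolute value. By homogeneity, every $k\times k$ minor of $\nabla^2h_\ve(x)$ is then at most $c\,\Lambda(x)$ in absolute value for all $x$ with non-zero coordinates, where $\Lambda$ is given by \eqref{eq:maj}.

By the Cauchy--Binet formula, the integrand of Step 1 is a linear combination of these minors, with coefficients bounded for $t\in[a,b]$. The densities of $N(0,\Sigma_t)$, $t\in[a,b]$, are bounded by a multiple of a single Gaussian density. Applying Step 1 to $B_\ve$ and letting $\ve\to0$, we obtain \eqref{eq:var} by dominated convergence and the continuity of $V_k$. \QED

\end{document}
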